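\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}

\newcommand{\ga}{\mathfrak a}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\lambda}

\begin{document}

\title[The regular unipotent weighted orbital integral]{The Fourier Transform of the Regular Unipotent Weighted Orbital Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split $p$-adic group with connected center, and let $I_T(1,f)$ be the invariant weighted orbital integral which Arthur attaches to the regular unipotent class. We compute its Fourier transform, in every rank and on the whole tempered spectrum. The densities are explicit polynomials in the logarithmic derivatives of the Langlands--Shahidi $\gamma$-factors.
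\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\OO$ and residue field of order $q$. Fix an additive character $\psi_0$ of conductor $\OO$. Let $G$ be a split connected reductive group over $\OO$ whose center $Z$ is connected, for example $\GL(n)$, $\GSp(2n)$, or any adjoint group. Fix a Borel subgroup $B=TN$, write $W$ for the Weyl group, and put $K=G(\OO)$. We identify groups with their $F$-points, and all Levi subgroups are taken to contain $T$.

The geometric side of the trace formula is built from the weighted orbital integrals $J_M(\gamma,f)$. For $M=T$ and $\gamma=1$ one gets an integral over the regular unipotent class. Its invariant form $I_T(1,f)=I_T^G(1,f)$ is defined inductively by
\begin{equation}\label{recursion}
J_T(1,f)=\sum_{S}\hat I_T^S(1,\phi_S(f)).
\end{equation}
The sum is over Levi subgroups, and $\phi_S(f)$ is the canonically normalized weighted character of \cite{A98}.

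It is an old problem to find the Fourier transforms of the distributions $I_M(\gamma)$, that is, to write them in terms of tempered characters. For regular semisimple $\gamma$, Arthur \cite{A94} proved that such an expansion exists, and expressed its discrete part by character values. The continuous part is not made explicit there. For real groups it was computed for $\mathrm{SL}(2)$ by Arthur, Herb and Sally \cite{AHS}, and by Hoffmann in real rank one and for some groups of rank two \cite{H97,H08}. For recent work on $\GL(2)$ and $\GL(3)$ see \cite{C,WCP}. Hoffmann's method rests on differential equations, and for $p$-adic groups we know of no formula for the continuous part in arbitrary rank.

We solve the problem for the regular unipotent class. Other conjugacy classes are not treated here. The proof of the following result is completed in section 5.

\bigskip

\noindent{\bf Theorem 1.} {\it For $f\in C_c^\infty(G)$,}
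\[
I_T(1,f)=\sum_M|W^M|\sum_{t\in W(M)}\frac{(-1)^{r(L)}}{|\det(1-t;\ga_M^L)|}\int_{\Pi(M)^t}d_L(\tau)\,\Theta(t,\tau,f)\,d\tau ,
\]
{\it where $L=L_t$ and}
\begin{equation}\label{density}
d_L(\tau)=\sum_{S\supseteq L}\kappa_S\sum_{\FF}\vol(\ga_L^S/\ZZ\FF_L^\vee)\prod_{\beta\in\FF}\ell_\beta(\tau).
\end{equation}

Here $M$ and $S$ run over Levi subgroups. We write $W^M$ for the Weyl group of $M$, and $W(M)$ for $N_G(M)/M$. The Levi subgroup $L_t$ is the one for which $\ga_{L_t}$ is the space of $t$-fixed vectors in $\ga_M$, and $r(L)$ is the semisimple rank of $L$. The set $\Pi(M)$ consists of the generic unitary discrete series of $M$, and $\Pi(M)^t$ is the subset fixed by $t$. The virtual character $\Theta(t,\tau,f)$ is the trace of $f$ on the representation induced from $\tau$, twisted by a normalized intertwining operator for $t$. It is defined in \eqref{theta}.

In \eqref{density}, $\FF$ runs over the sets of reduced roots of $(S,A_M)$, taken up to sign, whose coroots project to a basis $\FF_L^\vee$ of $\ga_L^S$. If $r_1,r_2,\dots$ are the representations of the dual group of $M$ attached to $\beta$ by the Langlands--Shahidi method \cite{S90}, then
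\[
\ell_\beta(\tau)=\Real\sum_j j\,\frac{\gamma'}{\gamma}(0,\tau,r_j,\psi_0).
\]
Finally $\kappa_S$ is a constant depending only on $F$ and the root data, with $\kappa_G=1$. It is obtained in \eqref{kappa} from the Taylor coefficients of
\[
g(s)=|2|^s\cdot\frac{q^s-1}{s\log q}\cdot\frac{1-q^{-1}}{1-q^{-1-s}}.
\]

For $\GL(n)$ the sets $\FF$ are forests, and the $\gamma$-factors are those of Rankin--Selberg. When the blocks of $\tau$ are supercuspidal and no two are unramified twists of each other, $d_L(\tau)$ is thus a polynomial in the conductors of pairs.

The proof computes in two ways a truncated trace of $f$ on the space of Whittaker functions. Traces of this kind were used by Waldspurger \cite{W10} for strongly cuspidal $f$, in which case they converge. For general $f$ they grow polynomially. We treat them with the methods that Arthur developed for Eisenstein series \cite{A82} and for the local trace formula \cite{A91}.

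The sections are arranged as follows.

In section 2, we identify the weight in $J_T(1,f)$ with the volume of the convex hull of a Weyl group orbit.

In section 3, we recover $J_T(1,f)$ from the truncated trace.

In section 4, we compute truncated inner products of Whittaker functions.

In section 5, we integrate these over the spectrum and deduce the theorem.

In section 6, we prove two statements about cones and polytopes which are used along the way. That section involves only the root system.

\section{The Weight on the Regular Unipotent Class}

We use the notation $\ga_M$, $\ga_M^L$, $H_M$, $H_P$, $\PP(M)$, $\theta_Q$, $\hat\tau_P$ of \cite{A81}, and put $\ga=\ga_T^G$, $r=r(G)$ and $a_M=\dim\ga_M^G$. Write $A_M$ for the center of $M$, and $\Gamma_M$ for the lattice $H_M(M)$. Fix a $W$-invariant Euclidean norm on $\ga_T$ for which $\Gamma_T$ has covolume $1$. This gives measures on all subspaces, and dual measures on the spaces $i\ga_M^*$. The latter give measures on $\Pi(M)$ and on $\Pi(M)^t$, which are unions of compact orbits of $i\ga_M^*$ and of $i\ga_{L_t}^*$. Haar measures on groups give volume $1$ to the $\OO$-points.

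Let $\Delta$ be the set of simple roots, with fundamental weights $\varpi_\alpha$ and coweights $\varpi_\alpha^\vee\in\ga$. Fix a pinning over $\OO$, and write $u_\alpha$ for the simple root coordinates of $u\in N$. Since $Z$ is connected, the simple roots identify $T/Z$ with $(F^\times)^\Delta$. Therefore $\Gamma=\Gamma_T/H_T(Z)$ is the lattice in $\ga$ spanned by the vectors $(\log q)\varpi_\alpha^\vee$. Its covolume is $1/b$, where $b$ is the covolume of $H_T(Z)$ in $\ga_G$.

If $(c_Q)$ is a $(G,M)$-family, then $c_M(\la)=\sum_Qc_Q(\la)\theta_Q(\la)^{-1}$ is smooth, and we put $c_M=c_M(0)$. Suppose that $c_L^Q$ depends only on the Levi component $S$ of $Q$. Then, by \cite[Corollary 6.5]{A81},
\begin{equation}\label{split}
(cd)_L=\sum_{S\supseteq L}c_L^S\,d_S .
\end{equation}

For $Y\in\ga$ and $Q\in\PP(M)$, let $Y_Q$ be the projection of $wY$ to $\ga_M$, where $wBw^{-1}\subseteq Q$. The functions $e^Y_Q(\la)=e^{\la(Y_Q)}$ form a $(G,M)$-family. Put $V(Y)=e_T^Y$. This is a homogeneous polynomial of degree $r$, equal for dominant $Y$ to the volume of the convex hull of $WY$. Also put
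\[
f^K(u)=\int_Kf(k^{-1}uk)\,dk,\qquad h(u)=\sum_{\alpha\in\Delta}\log|2u_\alpha|\,\varpi_\alpha^\vee .
\]

\begin{prop}\label{weight}
We have $J_T(1,f)=J(0)$, where
\[
J(Y)=\int_Nf^K(u)\,V(Y+h(u))\,du .
\]
\end{prop}

\begin{proof}
For regular $a\in T$ and $u\in N$, define $n\in N$ by $n^{-1}an=au$. For $Q\in\PP(T)$ put
\[
X_Q=-H_Q(n)+\frac12\sum_{\beta}\log|\beta(a)-\beta(a)^{-1}|\,\beta^\vee ,
\]
the sum being over the roots of $Q$. By \cite[\S\S5--6]{A88}, $J_T(1,f)$ is the integral of $f^K(u)$ against the limit, as $a\to1$, of the number $c_T$ attached to the family $c_Q(\la)=e^{\la(X_Q)}$. So it is enough to show, for regular $u$ and for $a$ near $1$, that $X_Q-h(u)_Q$ is independent of $Q$.

Write $u=y^{-1}u_0y$, where $y\in B$, and $u_0\in N(\OO)$ has all its simple coordinates equal to $1$. Put $x=ny^{-1}$. Then $x^{-1}ax=yay^{-1}u_0$ tends to $u_0$. Thus for $a$ near $1$ it lies in $K$ and has regular unipotent reduction.

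Write $x=t_Qn_Qk_Q$, with $t_Q\in T$, $n_Q\in N_Q$ and $k_Q\in K$. Then $n_Q^{-1}an_Q$ also has regular unipotent reduction, so its simple coordinates relative to $Q$ are units. If $\beta$ is simple for $Q$, the $\beta$-coordinate of $n_Q$ therefore has absolute value $|\beta(a)-1|^{-1}$. For the Borel subgroup $Q'$ adjacent to $Q$ along $\beta$, this gives
\[
-H_Q(x)+H_{Q'}(x)=-\log|\beta(a)-1|\,\beta^\vee .
\]
Hence $-H_Q(x)+\frac12\sum_\beta\log|\beta(a)-1|\beta^\vee$ is independent of $Q$.

Next, $H_Q(n)=H_Q(x)+H_Q(k_Qy)$. The Borel subgroup $k_Q^{-1}Qk_Q$ contains $x^{-1}ax$. So it tends to $B$, which is the only Borel subgroup containing $u_0$. If $Q=wBw^{-1}$, it follows that $H_Q(k_Qy)=wH_B(y)$ for $a$ near $1$. Finally $\alpha(H_B(y))=-\log|u_\alpha|$, and $|\beta(a)-\beta(a)^{-1}|=|2|\,|\beta(a)-1|$.
\end{proof}

In particular $J_T(1,\cdot)$ is continuous on the Schwartz space, where \eqref{recursion} is understood. Indeed the average of $|V(h(u))|$ over a coset of a compact open subgroup of $N$ grows only logarithmically.

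\section{A Truncated Trace}

Put $\psi(u)=\psi_0(\sum_\alpha u_\alpha)$. The kernel of $f$ acting on $L^2(N\backslash G,\psi)$ is given on the diagonal by
\[
k_f(x)=\int_Nf(x^{-1}ux)\psi(u)\,du .
\]
Let $1_Y$ be the characteristic function of the set of $H$ with $\varpi_\alpha(H-Y)\ge0$ for all $\alpha\in\Delta$. Define
\[
\TT(Y)=\int_{NZ\backslash G}k_f(x)\,1_Y(H_B(x))\,dx .
\]
The integrand has compact support, since the numbers $\alpha(H_B(x))$ are bounded above on the support of $k_f$.

Fix a closed cone with nonempty interior which, apart from $0$, lies in the open \emph{negative} chamber of $\ga$. We write $A\sim A'$ if $A(Y)-A'(Y)\to0$ as $Y\to\infty$ in this cone.

The function $\TT$ is a step function, and we smooth it. Choose a Schwartz function $\eta$ on $\ga$ so that $\hat\eta(\la)=\int\eta(U)e^{\la(U)}dU$ is supported in a sufficiently small ball of $i\ga^*$, and
\[
\hat\eta(\la)=\prod_{\alpha\in\Delta}g(\la(\varpi_\alpha^\vee))\quad\text{near }0 .
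\]
For a function $A$ of polynomial growth put $A_\eta(Y)=\int A(Y+U)\eta(U)\,dU$. We will also need the $(G,M)$-families $\kappa_Q(\la)=\int e_Q^U(\la)\eta(U)\,dU$. They give the constants in \eqref{density}:
\begin{equation}\label{kappa}
\kappa_S=\lim_{\la\to0}\sum_{Q\in\PP(S)}\theta_Q(\la)^{-1}\prod_\alpha g(s_\alpha),\qquad\la\in i(\ga_S^G)^* .
\end{equation}
Here $\la=\sum s_\alpha\alpha$ is the expansion of $\la$ in the simple roots of any Borel subgroup between $T$ and $Q$.

\begin{prop}\label{geometric}
We have $\TT_\eta(Y)\sim(-1)^r\,b\,|W|^{-1}J(Y)$.
\end{prop}

\begin{proof}
Let $f_N\in C_c^\infty(F^\Delta)$ be the push-forward of $f^K|_N$ under $u\mapsto(u_\alpha)$. It is invariant under $(\OO^\times)^\Delta$. For $a\in T$,
\[
\int_Kk_f(ak)\,dk=\delta_B(a)\,\hat f_N\big((\alpha(a))_\alpha\big).
\]
So both sides depend linearly on $f_N$. We may therefore assume that $f_N$ is the uniform probability density on a box $|u_\alpha|\le e^{-\alpha(H_0)}$, with $H_0\in\Gamma$.

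Write $\partial_\alpha$ for the derivative along $\varpi_\alpha^\vee$. Summing a geometric series in each coordinate gives
\begin{equation}\label{box}
J(Y)=\prod_\alpha\frac{|2|^{\partial_\alpha}(1-q^{-1})}{1-q^{-1-\partial_\alpha}}\;V(Y-H_0).
\end{equation}
On the other hand $\TT(Y)=\NN(Y-H_0)$, where $\NN(Y)$ is the sum of $1_Y(H)$ over the $H\in\Gamma$ with all $\alpha(H)\le0$.

By Proposition \ref{cones} below, $\NN$ agrees deep in the negative chamber with a polynomial whose coefficients are bounded and periodic. Let $\bar\NN$ be the polynomial obtained by averaging the coefficients. Since $\hat\eta$ vanishes near the nonzero frequencies, $\NN_\eta\sim\prod_\alpha g(\partial_\alpha)\bar\NN$.

Now average $\NN(Y+\sum t_\alpha(\log q)\varpi_\alpha^\vee)$ over $t\in[0,1]^\Delta$. The result is $b$ times the integral of $1_Y$ over the negative chamber. That integral is $|W|^{-1}$ times the volume $V(-Y)$ of the convex hull of $WY$. Thus
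\[
\prod_\alpha\frac{q^{\partial_\alpha}-1}{\partial_\alpha\log q}\;\bar\NN=(-1)^r\,b\,|W|^{-1}V .
\]
Comparison with \eqref{box} finishes the proof.
\end{proof}

\section{Inner Products of Whittaker Functions}

Let $P=MU$ be a standard parabolic subgroup, and realize each $\sigma\in\Pi(M)$ in its Whittaker model. The induced representation $I_P(\sigma)$ is then a space of functions on $U\backslash G$. We give it the inner product
\[
\langle v,v'\rangle=\covol(H_M(A_M))^{-1}\int_{NA_M\backslash G}v(x)\overline{v'(x)}\,dx .
\]
Multiplication by $e^{\la(H_P(x))}$ identifies the spaces of $I_P(\sigma)$ and $I_P(\sigma_\la)$.

Let $J_{Q|P}(\sigma)$ be the standard intertwining operators. For $v\in I_P(\sigma)$, let $E(v,x)$ be the Whittaker function given by the Jacquet integral of $J_{P|\bar P}(\sigma)^{-1}v\in I_{\bar P}(\sigma)$. It is smooth in $\sigma$, because the Jacquet integral is entire \cite{CS} and $J_{P|\bar P}^{-1}$ has no poles on the unitary axis \cite[V.2]{W03}. We recall three known facts about these functions.

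\bigskip

\noindent(a) {\it Functional equations} \cite{S81}. Suppose that $w$ carries $M$ to the Levi component of a standard parabolic subgroup $P'$, and put $Q=w^{-1}P'w$. There are unitary operators $R(w,\sigma):I_P(\sigma)\to I_{P'}(w\sigma)$, smooth in $\sigma$, with
\[
E(R(w,\sigma)v)=E(v),\qquad R(w'w,\sigma)=R(w',w\sigma)R(w,\sigma).
\]
Up to left translation by an element of $K$ and a locally constant scalar,
\begin{equation}\label{local}
R(w,\sigma)=\Big(\prod_\beta C_\beta(\sigma)\Big)J_{Q|P}(\sigma).
\end{equation}
Here $\beta$ runs over the reduced roots of $Q$ which are not roots of $P$, and $C_\beta$ is the corank one local coefficient. (Apply the definition of local coefficients to $J_{\bar Q|\bar P}$, and use $J_{Q|\bar Q}J_{\bar Q|\bar P}J_{P|\bar P}^{-1}=J_{Q|P}$.) On the unitary axis $|C_\beta|^2$ is Harish-Chandra's function $\mu_\beta$.

The function $C_\beta(\sigma_\la)$ depends only on $s=\la(\beta^\vee)$. By \cite[Theorem 3.5]{S90} it is a constant multiple of $\prod_j\gamma(js,\sigma,r_j,\psi_0)$. So $\ell_\beta(\sigma)$ is the derivative of its argument along the unitary axis. In particular $\ell_\beta$ extends smoothly across the zeros of $C_\beta$. Since $C_\beta C_{-\beta}$ is a constant multiple of $\mu_\beta$, we have $\ell_{-\beta}=\ell_\beta$, and it does not matter whether $r_j$ or its dual is used.

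\bigskip

\noindent(b) {\it Constant terms} \cite{CS,D10,D13}. Let $P'=M'U'$ be standard. The constant term of $E(v)$ along $P'$ is a function on $U'\backslash G$ which depends equivariantly on $v$. It agrees with $E(v)$ at $ak$, for $a\in T$ and $k\in K$, when the simple roots in $U'$ are small enough at $a$. Call its tempered part the sum of the components with unitary normalized exponents.

For $\sigma$ in general position, the tempered part is a sum of functions $E_w$, indexed by the cosets $W^{M'}w$ with $wMw^{-1}\subseteq M'$. The function $m\mapsto\delta_{P'}(m)^{-1/2}E_w(mx)$ lies in the Whittaker model of the representation of $M'$ induced from $w\sigma$. If $wMw^{-1}=M'$, then $E_w=R(w,\sigma)v$.

\bigskip

\noindent(c) {\it The Plancherel formula} \cite{D13,SV}. We have
\begin{equation}\label{plancherel}
k_f(x)=\sum_{P\supseteq B}\frac1{|\PP(M)|}\int_{\Pi(M)}\sum_vE(I_P(\sigma,f)v,x)\,\overline{E(v,x)}\,d\sigma ,
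\end{equation}
where $v$ runs over an orthonormal basis. Only finitely many components of $\Pi(M)$ contribute. The usual density $\mu(\sigma)$ has been absorbed by the operator $J_{P|\bar P}^{-1}$ in the definition of $E$.

\bigskip

With $Q$ and $w$ as in (a), put $\RR_Q(\la,\sigma)=R(w,\sigma)^{-1}R(w,\sigma_\la)$. This is a $(G,M)$-family of operators. If $\sigma$ and $\sigma'$ have the same character on $Z$, define for $v\in I_P(\sigma)$ and $v'\in I_P(\sigma')$
\[
\Omega(Y)=\int_{NZ\backslash G}E(v,x)\,\overline{E(v',x)}\,1_Y(H_B(x))\,dx .
\]

\begin{prop}\label{inner}
For $\sigma'=\sigma$ we have
\[
\Omega_\eta(Y)\sim(-1)^{a_M}b\sum_{t\in W(M)}\sum_\la\big\langle(\RR\kappa e^Y)_M(\la,t\sigma)\,v,\;R(t,\sigma)v'\big\rangle ,
\]
where $\la$ runs over the elements of $i(\ga_M^G)^*$ with $\sigma=(t\sigma)_\la$. This is uniform for $\sigma$ in a component of $\Pi(M)$, and for unit vectors fixed by a given open subgroup.
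\end{prop}

The terms of the expansion which we derive have poles when $\sigma'=\sigma$. We therefore allow $\sigma'=\sigma_\mu$, with $\mu$ in a closed ball of $i(\ga_M^G)^*$. We first isolate the main part of $\Omega$ and show that it is continuous in $(\sigma,\sigma')$. Then we compute it in general position.

\begin{proof}
{\it Step 1.} Write $\Omega(Y)=\sum_{H\in\Gamma}\Phi(H)1_Y(H)$, where
\[
\Phi(H_T(a))=\delta_B(a)^{-1}\int_KE(v,ak)\overline{E(v',ak)}\,dk .
\]
Suppose that $v$ and $v'$ are fixed by the principal congruence subgroup $K_m$. Then $E(v,a)=0$ unless $|\alpha(a)|\le q^m$ for all $\alpha\in\Delta$. Choose $z_\alpha\in T$ at which $\alpha$ is a uniformizer and the other simple roots are $1$. On the region just described, replacing $a$ by $az_\alpha$ amounts to replacing $v$ by the average of $uz_\alpha v$ over $u\in N\cap K_m$.

This averaging operator preserves the $K_m$-fixed vectors. By Jacquet's lemma, its nonzero eigenvalues are eigenvalues of $z_\alpha$ on a Jacquet module of $I_P(\sigma)$. The Cayley--Hamilton theorem now shows that $\Phi$ is finite in the sense of section 6, with $c$ and $d$ independent of $(\sigma,\sigma')$. The functions $\Phi_{P'}$ defined there are obtained by replacing $E(v)$ and $E(v')$ by their constant terms.

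The roots of the recurrences vary continuously with $(\sigma,\sigma')$. Their absolute values are constant, and are at most $1$ because the representations are tempered. In particular $\Phi$ and $\Omega$ have uniform polynomial growth.

Apply Proposition \ref{cones}, and let $\omega(Y)$ be the sum of the terms $A_{P',\chi}(Y)$ with $\chi$ unitary. Fix $Y_1\in\Gamma'$ in the open negative chamber. For $Y_0$ deep in that chamber, the sequence $\Omega(Y_0+kY_1)$ satisfies a recurrence of bounded order with characteristic polynomial $p_1p_2$. The roots of $p_1$ lie on the unit circle, those of $p_2$ lie in a fixed smaller disc, and both polynomials are continuous in $(\sigma,\sigma')$. The component killed by $p_1$ is $\omega(Y_0+kY_1)$.

By B\'ezout's identity, this component is a linear combination of shifts of the original sequence, with continuous coefficients. Running the recurrence $p_1$ backwards, we find that $\omega(Y)$ is continuous in $(\sigma,\sigma')$ for every $Y$, and has uniform polynomial growth. The other component decays geometrically in $k$. Hence $\Omega_\eta\sim\omega_\eta$ uniformly, and $\omega_\eta(Y)$ is continuous in $(\sigma,\sigma')$.

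\bigskip

{\it Step 2.} Let $(\sigma,\sigma')$ be in general position. Only the tempered parts of the constant terms contribute to $\omega$. Consider a pair $E_w$, $E'_{w'}$ of summands along $P'$, as in (b).

We first integrate over the fibers of $H_{P'}$, and expand the result in characters of $\Gamma_{M'}$. The characters $\chi$ which occur are those which extend the quotient of the two normalized characters of $A_{M'}$. The contribution of $\chi$ is the constant term at $z=0$ of
\begin{equation}\label{term}
(-1)^{a_{M'}}\,c_\chi(z)\sum_{X\in\Gamma_{M'}/H_T(Z)}\hat\tau_{P'}(Y-X)\,\chi(X)\,e^{z\rho(X)} ,
\end{equation}
where
\[
c_\chi(z)=\frac1{[\Gamma_{M'}:H_{M'}(A_{M'})]}\int_{NA_{M'}\backslash G}\frac{E_w(x)\overline{E'_{w'}(x)}}{\chi(H_{P'}(x))}\,e^{z\rho'(H_B(x))}\,dx .
\]
Here $\rho$ and $\rho'$ are the half sums of the positive roots of $G$ and $M'$. Both factors in \eqref{term} are defined by meromorphic continuation from large $\Real z$. The series is regular at $z=0$, by general position.

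Suppose that $wMw^{-1}\ne M'$. We claim that $c_\chi(0)=0$. The argument is the familiar one for regularized periods; compare \cite{JLR}. By the Iwasawa decomposition it is enough to treat the corresponding integral over $(N\cap M')A_{M'}\backslash M'$.

This integral is the sum of a finite function for $M'$ against $e^{z\rho'}$. Each root of the recurrences either has absolute value less than $1$, or is a nonconstant function of $(\sigma,\sigma')$. So in general position no root is $1$, and the integral is regular at $z=0$. The same is true if we insert a locally constant function on $(B\cap M')\backslash M'$.

Right translation by an element of $M'$ multiplies $e^{z\rho'(H_B(x))}$ by such a function, and this function equals $1$ when $z=0$. So the value at $z=0$ is an invariant pairing between the representations of $M'$ induced from $w\sigma$ and from $w'\sigma'\otimes\chi$. In general position these have no common constituent. This proves the claim.

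Suppose instead that $wMw^{-1}=M'$. Then the integral converges at $z=0$. It vanishes unless $w\sigma=w'\sigma'\otimes\chi$, and in that case
\[
c_\chi(0)=\covol(\Gamma_{M'})\,\big\langle R(w,\sigma)v,\;\chi\cdot R(w',\sigma')v'\big\rangle .
\]

\bigskip

{\it Step 3.} At $z=0$ the series in \eqref{term} is a function of $Y$ which transforms by $\chi$ under $\Gamma_{M'}$. Its frequencies are the $\xi\in i(\ga_{M'}^G)^*$ with $e^\xi=\chi$. By unfolding, the coefficient of $e^{\xi(Y)}$ is
\[
\frac b{\covol(\Gamma_{M'})}\int_{\ga_{M'}^G}\hat\tau_{P'}(-X)e^{\xi(X)}dX=\frac b{\covol(\Gamma_{M'})}\,\theta_{P'}(\xi)^{-1},
\]
first in the domain of convergence, and then by continuation. Smoothing by $\eta$ multiplies this coefficient by $\hat\eta(\xi)$.

Now put $Q=w^{-1}P'w$, $t=w^{-1}w'$ and $\la=w^{-1}\xi$. Then $Q$ runs over $\PP(M)$, $t$ runs over $W(M)$, and the condition on $\la$ is $\sigma=(t\sigma')_\la$. By (a), $R(w',\sigma')=R(w,t\sigma')R(t,\sigma')$, and these operators are unitary. Therefore
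\[
\omega_\eta(Y)=(-1)^{a_M}b\sum_t\sum_\la\sum_Q\big\langle\RR_Q(\la,t\sigma')v,R(t,\sigma')v'\big\rangle\frac{\kappa_Q(\la)e^{\la(Y_Q)}}{\theta_Q(\la)} .
\]
The sum over $Q$ is smooth in $(\la,\sigma')$ and compactly supported in $\la$. So both sides are continuous in $(\sigma,\sigma')$, and we may set $\sigma'=\sigma$.
\end{proof}

\section{A Formula for $I_T(1,f)$}

Insert \eqref{plancherel} in the definition of $\TT$, and apply Proposition \ref{inner}. For each $P$ and $t$ we obtain an integral over the pairs $(\sigma,\la)$ with $\sigma=(t\sigma)_\la$ and $\la$ small. We parametrize these pairs.

Put $L=L_t$. Since $t$ fixes $A_L$, a comparison of central characters shows that $e^\la$ is trivial on $H_L(A_L)$. As $\la$ is small, it lies in $i(\ga_M^L)^*$. On this space $1-t$ is invertible. If $\la=(1-t)\mu$, then $\sigma=\tau_\mu$ with $\tau\in\Pi(M)^t$. So $(\tau,\la)$ are coordinates on the set of pairs, and
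\[
d\sigma=|\det(1-t;\ga_M^L)|^{-1}\,d\tau\,d\la .
\]

Extend $\la\mapsto\mu$ linearly to $i(\ga_M^G)^*$, by zero on $i(\ga_L^G)^*$. The functions
\[
c_Q(\la)=\kappa_Q(\la)\,\tr\big(R(t,\tau_\mu)^{-1}\,\RR_Q(\la,\tau_{t\mu})\,I_P(\tau_\mu,f)\big)
\]
form a compactly supported $(G,M)$-family. Proposition \ref{slice} below evaluates the integral over $\la$, uniformly in $\tau$. We compare the result with Proposition \ref{geometric}, and use the fact that two polynomials related by $\sim$ are equal. At $Y=0$ this gives
\begin{multline}\label{noninvariant}
J_T(1,f)=\sum_{P\supseteq B}\frac{|W|}{|\PP(M)|}\sum_{t\in W(M)}\frac{(-1)^{r(L)}}{|\det(1-t;\ga_M^L)|}\\
\times\int_{\Pi(M)^t}\tr\big(R(t,\tau)^{-1}(\RR\kappa)_L(\tau)\,I_P(\tau,f)\big)\,d\tau .
\end{multline}

Now define
\begin{equation}\label{theta}
\Theta(t,\tau,f)=\tr\big(R(t,\tau)^{-1}I_P(\tau,f)\big).
\end{equation}
By the functional equations, both \eqref{theta} and the trace in \eqref{noninvariant} depend only on the $W$-orbit of $(M,t,\tau)$. This defines them for nonstandard $M$ as well. A standard parabolic subgroup has $|W|/|W^M|$ conjugates containing $T$. So the outer sum in \eqref{noninvariant} may be replaced by $\sum_M|W^M|$.

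In any given term we may take $M$ and $L$ both to be standard. Then \eqref{local} shows that $R(t,\tau)$ is induced from the corresponding operator for $L$. For $S\supseteq L$, write $\Theta^S(t,\tau)$ for the virtual character \eqref{theta} of the group $S$. It is induced from $\Theta^L(t,\tau)$. It does not depend on the pinning, since any two pinnings of $(S,T)$ over $\OO$ are conjugate under $S\cap K$.

\bigskip

It remains to separate the weighted characters from \eqref{noninvariant}. Recall from \cite{A98} that $\phi_S(f,\pi)=\tr(\MM_S(\pi)I(\pi,f))$, where
\[
\MM_Q(\la,\pi)=\frac{\mu_{Q|P}(\pi_{\la/2})}{\mu_{Q|P}(\pi)}\,J_{Q|P}(\pi)^{-1}J_{Q|P}(\pi_\la),\qquad\mu_{Q|P}=(J_{P|Q}J_{Q|P})^{-1}.
\]
To compute the $(G,L)$-family $\RR$, we need only $\la\in i\ga_L^*$, and those $Q\in\PP(M)$ with $Q\cap L=P\cap L$. No root of $L$ then occurs in \eqref{local}. So for almost all $\tau\in\Pi(M)^t$ every factor there is regular and invertible. We obtain $\RR_Q=\nu_Q\MM_Q$, with
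\[
\nu_Q(\la)=\prod_\beta\nu_\beta(\la(\beta^\vee)),\qquad\nu_\beta(\la(\beta^\vee))=\frac{C_\beta(\tau_\la)\,\mu_\beta(\tau)}{C_\beta(\tau)\,\mu_\beta(\tau_{\la/2})} .
\]

Since $\mu_\beta=|C_\beta|^2$, we have $\nu_\beta(0)=1$ and $\nu_\beta'(0)=\ell_\beta(\tau)$. Families of this product form are evaluated in \cite[\S7]{A82}. The number $\nu_L^{Q'}$ depends only on the Levi component $S'$ of $Q'$, and equals
\[
\nu_L^{S'}=\sum_\FF\vol(\ga_L^{S'}/\ZZ\FF_L^\vee)\prod_{\beta\in\FF}\ell_\beta(\tau).
\]

Similarly, let $Q'$ have Levi component $S\supseteq S'$. Then $\kappa_{S'}^{Q'}$ is the constant $\kappa_{S'}^S$ given by \eqref{kappa} for the group $S$. Indeed, for $\la\in i(\ga_{S'}^S)^*$ the coefficients $s_\alpha$ of the simple roots outside $S$ vanish, and $g(0)=1$.

Two applications of \eqref{split} now give
\[
(\RR\kappa)_L=\sum_{L\subseteq S'\subseteq S}\nu_L^{S'}\,\kappa_{S'}^S\,\MM_S=\sum_{S\supseteq L}d_L^S(\tau)\,\MM_S ,
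\]
where $d_L^S$ is the density \eqref{density} for the group $S$. Decompose the representation of $S$ induced from $\tau$ into eigenspaces of $R(t,\tau)$. This shows that
\[
\tr\big(R(t,\tau)^{-1}\MM_S\,I_P(\tau,f)\big)=\phi_S(f,\Theta^S(t,\tau)).
\]

Let $\mathcal I^S$ denote the right hand side of Theorem 1 for the group $S$. It is a tempered invariant distribution, because its densities are bounded on each component. We have rewritten \eqref{noninvariant} as
\[
J_T(1,f)=\sum_S\hat{\mathcal I}^S(\phi_S(f)).
\]
This extends by continuity to the Schwartz space. It is the recursion \eqref{recursion}, so induction on the semisimple rank yields the theorem.

\begin{thm}
For $f\in C_c^\infty(G)$, and with $L=L_t$,
\[
I_T(1,f)=\sum_M|W^M|\sum_{t\in W(M)}\frac{(-1)^{r(L)}}{|\det(1-t;\ga_M^L)|}\int_{\Pi(M)^t}d_L(\tau)\,\Theta(t,\tau,f)\,d\tau .
\]
\end{thm}

We close this section with three special cases.

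Suppose that $G$ is adjoint and that $f$ is a matrix coefficient of a supercuspidal representation, scaled to have trace $1$ on the contragredient $\pi$. Only $M=G$ contributes. We get $(-1)^r|W|$ if $\pi$ is generic, and $0$ otherwise. This is what one expects from Rodier's theorem \cite{R} on the leading term of the character of $\pi$.

Let $G=\PGL(2)$. At a character $\chi$ of $T=F^\times$ with $\chi^2=1$, the operator $J_{B|\bar B}^{-1}$ vanishes. Hence $E$ and its constant term vanish, and $R(t,\chi)=-1$. The theorem reads
\begin{multline*}
I_T(1,f)=\frac2{\log q}\int\Big(\Real\frac{\gamma'}{\gamma}(0,\chi^2,\psi_0)+g'(0)\Big)\tr I_B(\chi,f)\,d\chi\\
+\frac12\sum_{\chi^2=1}\tr I_B(\chi,f)-2\sum_{\pi\in\Pi(G)}\tr\pi(f).
\end{multline*}
For odd $q$ and $f$ the characteristic function of $K$, this is $1-2/(q-1)$, and the term $S=T$ of \eqref{recursion} is $-1$. Their sum agrees with the value $-2/(q-1)$ given by Proposition \ref{weight}.

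For $G=\GL(n)$ the same argument, applied in corank one, shows that $R(t,\tau)$ is the sign of $t$ as a permutation of the blocks of $M$. Write $L=\prod_j\GL(n_j)$. The terms with $L_t=L$ are carried by the representations of $L$ whose $j$th factor is induced from $k_j$ copies of a single discrete series. Counting the pairs $(M,t)$, we find that such a representation occurs with density
\[
d_L(\tau)\prod_j(-1)^{n_j-k_j}\frac{n_j!}{k_j^2} .
\]

\section{Sums over Truncated Cones}

Call a function $\Phi$ on $\Gamma$ \emph{finite} if there are constants $c$ and $d$ with the following two properties. First, $\Phi(H)=0$ unless $\alpha(H)\le c$ for all $\alpha\in\Delta$. Second, on each region $\alpha(H)\le-c$, the function $\Phi$ satisfies a linear recurrence under translation by $-(\log q)\varpi_\alpha^\vee$, with constant coefficients, nonzero roots, and order at most $d$.

For a standard parabolic subgroup $P=MU$, write $\Delta^P$ for the simple roots of $M$. Let $\Phi_P$ be the function which agrees with $\Phi$ when $\alpha(H)\le-c$ for all $\alpha\notin\Delta^P$, and which satisfies the recurrences for these $\alpha$ everywhere. Decompose it into generalized eigenfunctions $\Phi_{P,\chi}$ under translation by $\Gamma\cap\ga_M$. Let $\Gamma'$ be the lattice of elements of $\Gamma$ whose projections to all the $\ga_M$ lie in $\Gamma$.

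\begin{prop}\label{cones}
Let $\Phi$ be finite. The series
\[
(-1)^{a_M}\sum_{H\in\Gamma}\Phi_{P,\chi}(H)\,\hat\tau_P(Y-H)\,e^{z\rho(H)}
\]
converges for large $\Real z$ and continues meromorphically. Write $A_{P,\chi}(Y)$ for its constant term at $z=0$. Then:
\begin{itemize}
\item[(i)] For $Y_1\in\Gamma'$, the value $A_{P,\chi}(Y+Y_1)$ is $\chi((Y_1)_P)$ times a polynomial in $Y_1$, whose degree is bounded in terms of $r$ and $d$.
\item[(ii)] If $\alpha(Y)\le-c$ for all $\alpha\in\Delta$, then
\[
\sum_{H\in\Gamma}\Phi(H)1_Y(H)=\sum_{P,\chi}A_{P,\chi}(Y).
\]
\end{itemize}
\end{prop}

\begin{proof}
The summand is supported where $\alpha(H)\le c$ for $\alpha\in\Delta^P$, and $\varpi_\beta(H)<\varpi_\beta(Y)$ for $\beta\notin\Delta^P$. This region lies in a translate of the cone spanned by the negative coroots. It is a finite union of rational polyhedra on which $\Phi_{P,\chi}$ is an exponential polynomial of bounded degree. So the series converges and continues, and the order of its pole at $0$ is bounded. Translating $H$ by $(Y_1)_P$ gives (i).

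For (ii) it is enough to prove the pointwise identity
\[
\Phi(H)1_Y(H)=\sum_P(-1)^{a_M}\Phi_P(H)\,\hat\tau_P(Y-H).
\]
By Langlands' lemma there is a subset $I\subseteq\Delta$ with
\[
H-Y=\sum_{\alpha\in I}x_\alpha\alpha^\vee-\sum_{\beta\notin I}y_\beta\varpi_\beta^\vee,\qquad x_\alpha\ge0,\quad y_\beta>0 .
\]
If $I=\Delta$, then $1_Y(H)=1$ and only $P=G$ contributes.

Otherwise fix $\beta\notin I$. Then $\varpi_\beta(H-Y)<0$, so the left side vanishes. Also $\beta(H)<\beta(Y)\le-c$. Thus adding $\beta$ to $\Delta^P$, or removing it, changes neither $\Phi_P(H)$ nor $\hat\tau_P(Y-H)$. The terms on the right cancel in pairs.
\end{proof}

The last statement is a variant of the limit computed in \cite[\S4]{A82}. We include the argument, since our $Y$ lies in the negative chamber and this introduces a sign.

\begin{prop}\label{slice}
Let $(c_Q)$ be a compactly supported $(G,M)$-family on $i(\ga_M^G)^*$, and let $L\supseteq M$. Then
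\[
\int_{i(\ga_M^L)^*}(ce^Y)_M(\la)\,d\la\sim(-1)^{\dim\ga_M^L}(ce^Y)_L .
\]
This is uniform when $(c_Q)$ depends smoothly on a parameter in a compact manifold, with supports in a fixed compact set.
\end{prop}

\begin{proof}
Replace $Y$ by $-Y$ and $c_Q(\la)$ by $c_Q(-\la)$. This multiplies the integral by $(-1)^{a_M}$, and $(ce^Y)_L$ by $(-1)^{a_L}$. So we must prove the formula without the sign, for $Y$ in the opposite cone.

For a parabolic subgroup $Q'\supseteq M$, let $D_{Q'}$ be the convex hull of the points $Y_Q$ with $Q\subseteq Q'$. By \cite[Lemma 6.3]{A81},
\[
(ce^Y)_M(\la)=\sum_{Q'}c'_{Q'}(\la)\int_{D_{Q'}}e^{\la(H)}dH ,
\]
where $c'_{Q'}$ is a smooth function of the projection of $\la$ to $i\ga_{Q'}^*$. Multiply by a function $\zeta\in C_c^\infty(i(\ga_M^L)^*)$ which equals $1$ at $0$ and on the supports of the $c_Q$, and integrate. The term indexed by $Q'$ becomes $\int_{D_{Q'}}\Psi_{Q'}(H^L)\,dH$. Here $H^L$ is the projection of $H$ to $\ga_M^L$, and the Schwartz function $\Psi_{Q'}$ is the Fourier transform of $\zeta c'_{Q'}$.

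If $Q'$ does not contain $L$, then some root $\beta$ of $(L,A_M)$ occurs in its unipotent radical. We have $\beta(H)\ge\epsilon\|Y\|$ at every vertex of $D_{Q'}$, for some $\epsilon>0$. So this term tends to $0$.

If $Q'$ contains $L$, then $\Psi_{Q'}$ has integral $c'_{Q'}(0)$. The projection of $D_{Q'}$ to $\ga_L$ is the analogous polytope $D_{Q',L}$ for $L$. The fiber over each vertex of $D_{Q',L}$ contains a ball of radius $\epsilon\|Y\|$ about $0$ in $\ga_M^L$. By convexity, so does every fiber. The term therefore differs from $c'_{Q'}(0)\vol(D_{Q',L})$ by a quantity which tends to $0$. By the same lemma of \cite{A81}, these numbers add up to $(ce^Y)_L$.
\end{proof}

\end{document}
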